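# A short proof of Nielsen uniqueness for generic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Schupp proved that in an exponentially generic $m$-generator $n$-relator group, every $m$-tuple generating a non-free subgroup is Nielsen equivalent to the given generators. They deduced a solution of the isomorphism problem for generic one-relator groups. We give a short proof of both theorems that uses no earlier result on generic groups. It rests on a single condition: no long subword of a relator can be read in a thin graph assembled from a bounded number of other parts of the relators.

## 1. Introduction

Fix $m\ge2$ and $n\ge1$, and let $F$ be the free group on $a_1,\dots,a_m$. We consider presentations
$$G=\langle a_1,\dots,a_m\mid r_1,\dots,r_n\rangle$$
with nonempty cyclically reduced relators. Choose one uniformly among those with all $|r_i|\le t$. A class of presentations is *exponentially generic* if, for some $c<1$ and all large $t$, the chosen presentation lies outside the class with probability at most $c^t$.

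The main results of Kapovich and Schupp [KS] are the following.

**Theorem B.** *There is an exponentially generic class $P_{m,n}$ with these properties.*

1. *Every group $G$ presented in the class is torsion-free, one-ended and hyperbolic, and its subgroups generated by at most $m-1$ elements are free.*
2. *Membership in the class is decidable in at most exponential time.*
3. *Every $m$-tuple generating a non-free subgroup of such a $G$ is Nielsen equivalent in $G$ to $(a_1,\dots,a_m)$.*

**Theorem A.** *The class $P_{m,1}$ has the following further properties. Let $G_i=\langle a_1,\dots,a_m\mid r_i\rangle$ for $i=1,2$, with at least one of the two presentations in $P_{m,1}$. Then $G_1\cong G_2$ if and only if an automorphism of $F$ takes $r_1$ to $r_2^{\pm1}$. This can be decided in at most exponential time.*

We deduce both from one statement.

**Theorem 1.** *There is an exponentially generic class of presentations, recognizable in polynomial time, each member of which has these properties.*

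* (a) *It satisfies $C'(1/(20m))$, and no relator is a proper power.*
* (b) *For $k\le m$, every $k$-tuple in $G$ either lifts to a generating tuple of $F$ or generates a proper free subgroup of $G$.*

### Previous work

Arzhantseva and Ol'shanskii [AO] proved that $(m-1)$-generated subgroups of generic groups are free. They represent a subgroup by a smallest labelled graph and shorten that graph if it reads most of a relator. Arzhantseva [A] extended this to infinite-index subgroups of bounded rank. The proof of Theorem B in [KS] builds on these papers and needs:

* genericity estimates for small cancellation, for non-$\mu$-readability and for non-$(\mu,L)$-readability, all quoted from [AO, A];
* a shortening lemma, proved by a case analysis of long arcs, short arcs and their overlaps;
* a lemma of Arzhantseva that tracks Nielsen classes through graph moves;
* the earlier theorems that $(m-1)$-generated subgroups are free and that $G$ is not free.

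This is the simplest proof I know of. Later work such as [KS2, T, K1] continues to use the readability conditions. The rigidity theorems of Kapovich–Schupp–Shpilrain [KSS] and Kapovich [K2] take Theorem B as an input.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One estimate replaces three.** We test a subword only against graphs built from parts of the relators *disjoint from it*. Conditioning on the other letters fixes these graphs, and there are only polynomially many. A union bound then proves genericity. Small cancellation follows from the same condition.
2. **The overlap analysis in the shortening lemma disappears.** The condition implies at once that a path reading a relator cannot stay for long on edges it has already used. Pigeonhole then gives a long arc that is crossed exactly once.
3. **One minimal graph gives all the conclusions.** We minimize over graphs to which the given tuple lifts as a generating tuple. No ranks, conjugators or Nielsen moves need to be tracked. Freeness of small subgroups and non-freeness of $G$ become consequences instead of inputs.

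The minimal graph, the count of its arcs and the shortening move are ideas of [AO]. The use of vertices of degree less than $2m$ to limit the number of readable words comes from [A]. Separating first crossings from repeated ones is in the spirit of Broder and Shamir [BS]. The deduction of Theorem A is that of [KS]. All of these steps are proved below. Polynomial-time recognition of a suitable class, for relators of equal length, already appears in [K2].

### Classical facts used

Let $R$ be the set of cyclic permutations of the words $r_i^{\pm1}$. The condition $C'(\lambda)$ says that any common prefix of distinct $r,r'\in R$ has length less than $\lambda|r|$. Beyond the fundamental group of a graph, Theorem 1 uses only the following fact.

**Greendlinger's lemma** [LS, Theorem V.4.4]. *Assume $C'(\lambda)$ with $\lambda\le1/6$. Every nonempty reduced word that is trivial in $G$ has a subword $v$ that is a prefix of some $r\in R$, with $|v|>(1-3\lambda)|r|$.*

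The classical theorems needed to pass to Theorems A and B are stated in Section 4.

## 2. The generic class

Put
$$q=2m-1,\qquad K=3m+1,\qquad \lambda=\frac1{20m}.$$

Graphs are finite. Each oriented edge is labelled by a letter $a_i^{\pm1}$, and its reverse by the inverse letter. A graph *reads* a word if some path has that label. A path is *reduced* if no edge is followed by its reverse. A path with a reduced label is reduced.

Call a graph **thin** if each oriented edge is the first edge of at most $q^2-1$ reduced paths of length three. Intervals and circles are thin, and so is every subgraph of a thin graph.

Write the relators around $n$ disjoint circles, one letter to an edge. Put $\ell=\min|r_i|$ and $s=\lceil\lambda\ell\rceil$. A *segment* is a nonempty path in one of these circles, in either direction, that uses no edge twice. A *window* is a segment of length $s$.

A **test graph** for a window $W$ is a thin graph obtained as follows: take disjoint intervals labelled like at most $K$ segments that share no edge with $W$, and identify some of their endpoints.

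**Definition.** A presentation is **unpredictable** if $\lambda\ell\ge1$ and, for every window $W$, no test graph for $W$ reads the label of $W$.

These presentations form the class in Theorem 1.

**Lemma 2.** *Unpredictability is decidable in polynomial time and is exponentially generic.*

*Proof.* Suppose all relators have length at most $t$. Implied constants depend only on $m$ and $n$. There are at most $2nt$ windows and $2nt^2$ segments. So each window has $O(t^{2K})$ test graphs, each with at most $Kt$ edges, and these can be listed in polynomial time. To decide whether a graph reads a word, compute for each prefix in turn the set of vertices at which a path with that label can end. This proves the first claim.

There are at least $q^{t-1}$ cyclically reduced words of length $t$, and $O(q^{t/2})$ of length less than $t/2$. Hence $\ell<t/2$ has probability $O(q^{-t/2})$. We may therefore condition on the relator lengths, assuming that they all lie in $[t/2,t]$ and that $t\ge40m$.

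Fix a window $W$ and condition on all letters outside it. *This fixes the test graphs for $W$.* The label of $W$ is now uniform among the words that make its circle cyclically reduced. There are at least $q^{s-1}$ such words: filling in $W$ in order, we have $q$ choices for each letter but the last, and at least $q-1$ for the last.

A test graph has at most $(2Kt)^2(q^2-1)^{s/2}$ reduced paths of length $s$. Indeed, choose the first edge, then extend by two edges at a time using thinness, and choose one final edge if $s$ is even.

Sum over all windows and their test graphs. The probability that the presentation is not unpredictable is at most
$$2nt\cdot O(t^{2K})\cdot\frac{(2Kt)^2(q^2-1)^{s/2}}{q^{s-1}}
=O\!\left(t^{2K+3}(1-q^{-2})^{s/2}\right).$$
Since $s\ge\lambda t/2$, this is exponentially small in $t$. ∎

**Lemma 3.** *In an unpredictable presentation, distinct windows have distinct labels. Consequently $C'(\lambda)$ holds and no relator is a proper power.*

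*Proof.* Suppose distinct windows $W,W'$ have the same label $w$. If they share no edge, an interval labelled like $W'$ is a test graph for $W$ that reads $w$. So they overlap. Since $2s<\ell$, their overlap is a single interval.

If they run in opposite directions, the overlap is initial in both or terminal in both. Its label then equals its own inverse, which is impossible for a nonempty reduced word.

If they run in the same direction, say $W$ starts $d$ edges after $W'$, where $0<d<s$. The first $d$ edges of $W'$ lie outside $W$. Let $z$ be their label. Then $w$ is a prefix of $zw$, hence of $z^sw$, hence of $z^s$. So a circle labelled $z$ is a test graph for $W$ that reads $w$, a contradiction.

It follows that a common prefix of two distinct elements of $R$ has length at most $s-1<\lambda\ell$, which gives $C'(\lambda)$. If a relator were a proper power, rotating its circle by a period would give distinct windows with the same label. ∎

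## 3. Minimal graphs

It remains to prove Theorem 1(b). Fix an unpredictable presentation of $G$ and a tuple $\mathbf g\in G^k$ with $k\le m$.

For a connected graph $\Gamma$ with a base vertex, reading labels defines a homomorphism $\pi_1\Gamma\to G$. Say that $\Gamma$ **carries** $\mathbf g$ if some generating $k$-tuple of $\pi_1\Gamma$ maps to $\mathbf g$. For example, a wedge of $k$ circles labelled by words representing the entries of $\mathbf g$ carries $\mathbf g$.

Each of the following operations induces a surjection of fundamental groups that commutes with the maps to $G$. Each therefore preserves the property of carrying $\mathbf g$.

* *Pruning.* Delete a vertex of degree one, other than the base, together with its edge.
* *Folding* [S2]. Identify two distinct edges with the same origin and label.
* *Relabelling.* Replace an arc by an arc with the same endpoints whose label has the same value in $G$.

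Here an *arc* is a nonempty simple path, possibly closed, whose interior vertices have degree two and differ from the base.

**Let $\Gamma$ be a graph carrying $\mathbf g$ with the fewest edges.** It cannot be pruned or folded. Thus only the base can have degree less than two, every degree is at most $2m$, and reduced paths have reduced labels. Also $\pi_1\Gamma$ has rank at most $m$.

The *rose* is the graph with one vertex and $m$ loops labelled $a_1,\dots,a_m$. If $\Gamma$ is the rose, then by definition $\mathbf g$ lifts to a generating tuple of $F$. **Assume from now on that $\Gamma$ is not the rose.** We will show that $\pi_1\Gamma\to G$ is injective and not surjective.

**Lemma 4.** *The graph $\Gamma$ is thin and has at most $2m-1$ vertices of degree at least three.*

*Proof.* We may assume that $\Gamma$ has an edge. By Euler's formula, $\sum_x(\deg x-2)\le2m-2$. Only the base can contribute a negative term, and that term is $-1$. Hence
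$$\sum_{\deg x\ge3}(\deg x-2)\le2m-1.$$
This gives the second claim. Since $2(2m-2)>2m-1$, it also shows that at most one vertex has degree $2m$.

Suppose an edge $e$, ending at $x$, begins $q^2$ reduced paths of length three, the largest number the degrees allow. Then $x$ has degree $2m$, and so does the endpoint of each of the $q$ edges other than $e^{-1}$ that leave $x$. These $q$ edges are therefore loops. Oriented loops come in inverse pairs and $q$ is odd, so all $2m$ edges leaving $x$ are loops. Then $\Gamma$ is the rose, a contradiction. ∎

**Lemma 5.** *Suppose $r\in R$ is the concatenation $vy$, where $1\le|y|\le4\lambda|r|$. Then $\Gamma$ does not read $v$.*

*Proof.* Put $\delta=\lambda|r|$, so that $s-1<\delta$. Suppose a path $p$ in $\Gamma$ has label $v$.

Mark the base, the endpoints of $p$ and all vertices of degree at least three. There are at most $2m+2$ marked vertices. By Euler's formula, they cut $\Gamma$ into at most $(2m+2)+(m-1)=K$ arcs. Since $p$ is reduced, it is a concatenation of whole arcs. Write
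$$p=\alpha_1\beta_1\alpha_2\beta_2\cdots\alpha_j\beta_j,\qquad j\le K,$$
where the $\alpha_i$ are the first crossings, in either direction, of the distinct arcs that $p$ uses. Each $\beta_i$ is a possibly empty concatenation of arcs already crossed.

*Each $\beta_i$ is short.* The word $v$ labels a segment of a relator circle. Subdivide that segment in the same way as $p$. If $|\beta_i|\ge s$, the first $s$ edges of $\beta_i$ correspond to a window $W$, while $\alpha_1,\dots,\alpha_i$ correspond to segments that share no edge with $W$. The subgraph $\alpha_1\cup\dots\cup\alpha_i$ of $\Gamma$ is thin by Lemma 4, so it is a test graph for $W$. It contains $\beta_i$ and hence reads the label of $W$, contrary to unpredictability. Therefore $|\beta_i|\le s-1<\delta$.

*Some long arc is crossed only once.* Since $m\ge2$,
$$\sum_i|\alpha_i|=|r|-|y|-\sum_i|\beta_i|>(20m-4-K)\delta\ge4K\delta .$$
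So some $\alpha=\alpha_i$ has $|\alpha|>4\delta\ge|y|$. This arc is too long to occur in any $\beta_h$. Thus $p=p_1\alpha p_2$, where $p_1$ and $p_2$ share no edge with $\alpha$.

*This contradicts minimality.* Let $u_1,u,u_2$ be the labels of $p_1,\alpha,p_2$. In $G$ we have $u_1uu_2y=1$, so we may replace $\alpha$ by an arc labelled $u_1^{-1}y^{-1}u_2^{-1}$. The paths $p_1$ and $p_2$ are still present. Fold the first $|u_1|$ edges of the new arc onto $p_1^{-1}$. Working from the other end, fold its last $|u_2|$ edges onto $p_2^{-1}$. The resulting graph carries $\mathbf g$ and has $|\alpha|-|y|>0$ fewer edges than $\Gamma$. ∎

**Proof of Theorem 1.** By Lemmas 2 and 3, only (b) remains, and we may assume that $\Gamma$ is not the rose. Let $w$ be the label of a reduced, possibly empty, closed path at the base. Let $x$ be either the empty word or one of the $a_i$. We claim that
$$w=x\ \text{ in }G\quad\Longrightarrow\quad w=x\ \text{ as words.}\tag{$*$}$$

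Otherwise the reduced form of $wx^{-1}$ is nonempty and trivial in $G$. By Greendlinger's lemma it contains a prefix $v'$ of some $r\in R$ with $|v'|>(1-3\lambda)|r|$. Delete the last letter of $v'$. Since $|x|\le1$, the remaining word $v$ is a subword of $w$, so $\Gamma$ reads it. Moreover $r=vy$ with
$$1\le|y|<3\lambda|r|+1\le4\lambda|r|.$$
This contradicts Lemma 5 and proves $(*)$.

Taking $x$ empty in $(*)$ shows that $\pi_1\Gamma\to G$ is injective. Its image $\langle\mathbf g\rangle$ is therefore free. If the image were all of $G$, then by $(*)$ each $a_i$ would label a loop at the base, and $\Gamma$ would be the rose. So $\langle\mathbf g\rangle$ is a proper free subgroup. ∎

## 4. Theorems B and A

Let $P_{m,n}$ be the class of unpredictable presentations. We use the following classical results.

* **Small cancellation** [LS, §V.10], [St]. A finite $C'(1/8)$ presentation defines a hyperbolic group, which is torsion-free if no relator is a proper power.
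* **Nielsen** [LS, §I.2]. Every generating $m$-tuple of $F$ is Nielsen equivalent to $(a_1,\dots,a_m)$, and in particular is a basis.
* **Grushko** [LS, §IV.1]. The minimal number of generators is additive under free products.
* **Stallings** [S1]. A finitely generated torsion-free group with more than one end is infinite cyclic or a nontrivial free product.
* **Magnus** [LS, §II.5]. If two elements of $F$ have the same normal closure, then each is conjugate to the other or to its inverse.
* **Whitehead** [LS, §I.4]. There is an explicit finite set $\Omega\subset\operatorname{Aut}F$ with two properties. A cyclic word that is not shortest in its $\operatorname{Aut}F$-orbit is shortened by an element of $\Omega$. Two shortest cyclic words in the same orbit are joined by a sequence of elements of $\Omega$ that keeps the length constant.

**Proof of Theorem B.** Genericity and part (2) are Lemma 2.

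An $m$-tuple generating a non-free subgroup lifts to a generating tuple of $F$, by Theorem 1(b). Applying Nielsen's theorem to the lift and projecting the moves to $G$ proves (3).

For (1), the group $G$ is torsion-free and hyperbolic by Theorem 1(a). Fewer than $m$ elements cannot generate $F$. So by Theorem 1(b), fewer than $m$ elements of $G$ always generate a proper free subgroup. In particular $G$ has rank exactly $m$. If $G$ were free, then $(a_1,\dots,a_m)$ would be a basis of it, contradicting the relation $r_1=1$. Hence $G$ is not free.

If $G$ were a nontrivial free product, both factors would have rank less than $m$ by Grushko's theorem. They would then be free, and so would $G$. Thus $G$ is torsion-free and is neither trivial, nor infinite cyclic, nor a nontrivial free product. By Stallings' theorem it is one-ended. ∎

We also recover the observation of [KS] that $G$ is co-Hopfian. The image of an injective endomorphism is $m$-generated and not free, so it equals $G$.

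**Proof of Theorem A.** An automorphism taking $r_1$ to $r_2^{\pm1}$ induces an isomorphism $G_1\to G_2$.

Conversely, let $\varphi:G_1\to G_2$ be an isomorphism, and let $\rho_i:F\to G_i$ be the quotient maps. By symmetry we may assume that the second presentation lies in $P_{m,1}$. The tuple $(\varphi\rho_1(a_j))_j$ generates $G_2$, so by Theorem 1(b) and Nielsen's theorem it lifts to a basis of $F$. That is, $\varphi\rho_1=\rho_2\theta$ for some $\theta\in\operatorname{Aut}F$. Comparing kernels shows that $\theta(r_1)$ and $r_2$ have the same normal closure. By Magnus' theorem, after composing $\theta$ with an inner automorphism we have $\theta(r_1)=r_2^{\pm1}$.

To decide whether such a $\theta$ exists, shorten the cyclic words $r_1$ and $r_2$ by elements of $\Omega$ for as long as possible, obtaining $w_1$ and $w_2$. Then search for a length-preserving sequence of elements of $\Omega$ from $w_1$ to $w_2^{\pm1}$. This is correct by Whitehead's theorem. The search visits at most $(2m)^{|r_1|}$ cyclic words, so it takes at most exponential time. ∎

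## References

[A] G. N. Arzhantseva, *On groups in which subgroups with a fixed number of generators are free*, Fundam. Prikl. Mat. 3 (1997), 675–683.

[AO] G. N. Arzhantseva and A. Yu. Ol'shanskii, *Generality of the class of groups in which subgroups with a lesser number of generators are free*, Math. Notes 59 (1996), 350–355.

[BS] A. Broder and E. Shamir, *On the second eigenvalue of random regular graphs*, Proc. 28th FOCS (1987), 286–294.

[K1] I. Kapovich, *Primitivity rank for random elements in free groups*, arXiv:2109.09400.

[K2] I. Kapovich, *Small cancellation stability and isomorphism rigidity for generic finitely presented groups*, arXiv:2608.17238.

[KS] I. Kapovich and P. Schupp, *Genericity, the Arzhantseva–Ol'shanskii method and the isomorphism problem for one-relator groups*, Math. Ann. 331 (2005), 1–19; arXiv:math/0210307.

[KS2] I. Kapovich and P. Schupp, *On group-theoretic models of randomness and genericity*, Groups Geom. Dyn. 2 (2008), 383–404.

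[KSS] I. Kapovich, P. Schupp and V. Shpilrain, *Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups*, Pacific J. Math. 223 (2006), 113–140.

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[S1] J. R. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968), 312–334.

[S2] J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.

[St] R. Strebel, *Small cancellation groups*, appendix to *Sur les groupes hyperboliques d'après Mikhael Gromov* (É. Ghys and P. de la Harpe, eds.), Birkhäuser, 1990.

[T] T.-H. Tsai, *Density of random subsets and applications to group theory*, arXiv:2104.09192.
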